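\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title{Edge-regular expanders with prescribed parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An edge-regular graph with parameters $(k,\la)$ is a graph with valency $k$ in which every edge lies in exactly $\la$
triangles. Chapman, Linial, and Peled asked for which parameters there are arbitrarily large such graphs that are
expanders and whose local graphs are expanders too. It is necessary that $k\la$ is even and that $k>3\la/2$. We will show
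that for $\la\geq 3$ these conditions are sufficient up to the value of the constant: the graphs exist whenever $k\la$ is
even and $k\geq 45\la$, and already for $k\geq 9\la$ if $\la\geq 100$. Moreover, the normalized spectral gaps of the graphs and
of all their local graphs are bounded below by an absolute constant. Even for the mere existence of an edge-regular
graph, the general sufficient conditions that we know from the literature require $k$ to be quadratic in $\la$.
\end{abstract}

\maketitle

\section{Introduction}
A graph is edge-regular with parameters $(k,\la)$ if it is regular with valency $k$ and all its local graphs (the
subgraphs induced on the neighborhoods of the vertices) are regular with valency $\la$. Such graphs generalize both
distance-regular and arc-transitive graphs; see Brouwer, Cohen, and Neumaier \cite[Ch.~1]{BCN}. The question of which
pairs $(k,\la)$ occur was studied by Zelinka \cite{Z00}, who showed for example that $(7,4)$ does not, and more recently by Conder,
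Schillewaert, and Verret \cite{CSV}. Edge-regular graphs have also become relevant in the theory of high-dimensional
expanders, where one needs large graphs of bounded valency whose local graphs expand; see Dinur and Kaufman
\cite{DK17}. This led Chapman, Linial, and Peled \cite{CLP} to the following problem, which is the central question of their
paper. Given $k$ and $\la$, are there arbitrarily large edge-regular expanders with parameters $(k,\la)$ in which
every local graph is an expander? They also asked for a random model that produces such graphs. Conder,
Lubotzky, Schillewaert, and Thilmany \cite[Problem~B]{CLST} raised the problem of describing the possible parameters again, in
a more general setting.

Several constructions are known. Ramanujan complexes \cite{LSV05} give the parameters $(2p^2+2p+2,p+1)$ for every prime $p$, and
Kaufman and Oppenheim \cite{KO18} obtained examples from coset geometries. Chapman, Linial, and Peled \cite{CLP} used
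their polygraph products, triangulations of surfaces, and Kronecker products. Examples that satisfy further regularity
conditions were found by Conder et al.~\cite{CLST} and by Friedgut and Iluz \cite{FI}, and Ben Yaacov, Dikstein, and Maor
\cite{BDM24} introduced a randomized lifting operation for regular complexes. All these constructions give special pairs $(k,\la)$.
To obtain all large $k$ with $k\la$ even for a given $\la$, one can take Cartesian products of complete and complete multipartite graphs.
In general this requires $k$ to be of order $\la^2$, however, and the local graphs are then disconnected. In the other
direction, an edge-regular graph with diameter at least three has $k\geq 3\la/2+2$, and the graphs near this bound have been
studied in detail; see for example Belousov and Makhnev \cite{BM07}.

Here we will show that the linear bound has the right order of magnitude. Let $\la\geq 3$, let $k\la$ be even, and suppose
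that $k\geq 45\la$, or that $\la\geq 100$ and $k\geq 9\la$. We will construct arbitrarily large edge-regular graphs with parameters
$(k,\la)$ whose second largest eigenvalue is at most $(1-\ep)k$, and whose local graphs all have second largest eigenvalue
at most $(1-\ep)\la$, where $\ep>0$ is an absolute constant (Theorem~\ref{thm:main}). This answers the question of
Chapman, Linial, and Peled up to a constant factor in the ratio $k/\la$, and the graphs come from a random model of the kind
they asked for. We do not determine the best constant.

Our graphs are obtained by replacing each vertex of an expander by a set of vertices, and then adding edges locally.
This general plan also underlies the high-dimensional expanders of Liu, Mohanty, and Yang \cite{LMY20} and Golowich
\cite{G21}. The new point is that the underlying expander is not regular, and that the added edges vary from place to
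place. Edge-regularity then turns into a flow problem on the underlying graph, and this problem can be solved without any
divisibility condition on $k$ and $\la$.

After collecting what we need about expansion in Section~\ref{sec:prelim}, we describe the construction in
Section~\ref{sec:construction}. It has a global ingredient, which we provide in Section~\ref{sec:weightings}, and a local
one, which we provide in Section~\ref{sec:local}. In Section~\ref{sec:range} we combine these to obtain the main theorem, and we discuss its
hypotheses.

\section{Preliminaries}\label{sec:prelim}
Unless stated otherwise, graphs are finite and simple. A {\em multigraph} may have parallel edges, but it has no loops. We write $u\sim v$
if $u$ and $v$ are adjacent, $d(u)$ for the degree of $u$, and $\Delta(x)$ for the local graph at a vertex $x$. For a graph
$X$, the multigraph $mX$ is obtained by replacing every edge by $m$ parallel edges. Given a partition of the vertices of a
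multigraph, the {\em quotient} is the multigraph on the classes that has one edge for each edge between distinct classes.

For a real function $f$ on the vertices of a multigraph $Y$, we let
$$
\E_Y(f)=\sum_{xy\in E(Y)}(f(x)-f(y))^2\quad\text{and}\quad \var(f)=\min_{c}\sum_{x}(f(x)-c)^2.
$$
The {\em algebraic connectivity} $\alpha(Y)$ is the minimum of $\E_Y(f)/\var(f)$ over all non-constant $f$, that is, the second
smallest eigenvalue of the Laplacian matrix. It is positive precisely when $Y$ is connected, and it does not decrease
when edges are added. If $Y$ is regular with valency $k$, then its second largest eigenvalue (counting multiplicities)
equals $k-\alpha(Y)$. The complete bipartite graph $K_{a,b}$ with $a\geq b\geq 1$ and $a\geq 2$ has algebraic connectivity $b$.

The following is a simple version of a well-known decomposition inequality (cf.~Jerrum, Son, Tetali, and Vigoda \cite{JSTV}).

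\begin{lemma}\label{lem:decomposition}
Let the vertices of a multigraph $Y$ be partitioned into at least two classes, each of size at most $t$, such that every vertex is on at
most $r$ edges that leave its class. Assume that every class with more than one vertex induces a multigraph with algebraic
connectivity at least $\alpha_1>0$, and that the quotient $\overline{Y}$ has algebraic connectivity at least $\alpha_2>0$. Then
$$
\frac1{\alpha(Y)}\leq \frac1{\alpha_1}+\frac{3t}{\alpha_2}\left(1+\frac{r}{\alpha_1}\right).
$$
\end{lemma}
\begin{proof}
Let $f$ be a function on the vertices of $Y$. Write $\overline{x}$ for the class of $x$ and $\overline{f}(\overline{x})$ for the mean of $f$ on this class.
Then $W:=\sum_x(f(x)-\overline{f}(\overline{x}))^2\leq \E_Y(f)/\alpha_1$. For an edge $xy$ between distinct classes we have
$$
(\overline{f}(\overline{x})-\overline{f}(\overline{y}))^2\leq
3(\overline{f}(\overline{x})-f(x))^2+3(f(x)-f(y))^2+3(f(y)-\overline{f}(\overline{y}))^2,
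$$
so $\alpha_2\var(\overline{f})\leq\E_{\overline{Y}}(\overline{f})\leq 3\E_Y(f)+3rW$. Finally,
$\sum_x(f(x)-c)^2=W+\sum_x(\overline{f}(\overline{x})-c)^2$ for every $c$, so $\var(f)\leq W+t\var(\overline{f})$. These three
inequalities give the result.
\end{proof}

Robinson and Wormald \cite{RW92} showed that a uniformly random cubic graph on $n$ vertices is Hamiltonian with probability
tending to $1$. By Friedman's theorem \cite{F08}, its second largest eigenvalue is at most $2\sqrt2+o(1)$, again with
probability tending to $1$. For every even $n\geq 4$ we can therefore fix a cubic graph $X_n$ on $\Z_n=\{1,\dots,n\}$ that consists of the cycle
$1,2,\dots,n$ and a perfect matching, in such a way that $\inf_n\alpha(X_n)>0$ (for the finitely many small $n$, any choice will do). We let
$X_2$ be a single edge, which we also regard as its perfect matching.

\begin{corollary}\label{cor:beta}
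There is an absolute constant $\beta$ with $0<\beta\leq\frac12$ such that the following holds. Let $Y$ be a multigraph with maximum degree at most
$4$, whose vertices can be partitioned into $n$ connected classes of size at most $12$ such that the quotient contains
$X_n$. Then $\alpha(Y)\geq\beta$. In particular, $\alpha(X_n)\geq\beta$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:decomposition}, using that there are finitely many connected graphs with at most $12$ vertices.
\end{proof}

The constant $\beta$ is fixed from now on. An {\em $n$-fold cover} of a multigraph $B$ is obtained by replacing each vertex by a set of
$n$ vertices, and each edge by a perfect matching between the two corresponding sets. The cover is called {\em random} if these matchings are chosen
uniformly and independently. The spectrum of a cover consists of the spectrum of $B$ together with the so-called {\em new} eigenvalues. We will
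use two facts about random covers. The first is due to Friedman and Kohler \cite{FK14} and Bordenave \cite{B20}. The second
holds because the numbers of cycles of lengths $2,\dots,6$ converge to independent Poisson variables; see Greenhill, Janson, and
Ruci\'nski \cite{GJR10}.

\begin{proposition}\label{prop:covers}
Let $B$ be a fixed connected multigraph that is regular with valency $r\geq3$, and consider a random $n$-fold cover of $B$, where $n\to\infty$.
\begin{enumerate}[(i)]
\item For every $\eta>0$, the probability that all new eigenvalues are at most $2\sqrt{r-1}+\eta$ tends to $1$.
\item The probability that the cover is a simple graph with girth at least $7$ tends to a positive limit.
\end{enumerate}
\end{proposition}

\section{A construction method}\label{sec:construction}
A {\em $(k,\la)$-weighting} of a multigraph $T$ assigns an integer $g(u,e)$, the {\em weight of $e$ at $u$}, to every vertex $u$ and edge $e$ on $u$, such that
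\begin{align}
g(u,e)+g(v,e)&=\la &&\text{for every edge $e$ with ends $u$ and $v$},\label{eq:edge}\\
\sum_{e\ni u}g(u,e)&=2\la d(u)-k &&\text{for every vertex $u$}.\label{eq:vertex}
\end{align}
If $T$ is simple, then we write $g(u,v)$ for the weight of the edge $uv$ at $u$. Note that a weighting of $T$ lifts to every cover of $T$.

Next, let $V_1,\dots,V_d$ be disjoint sets of size $\la$, which we call {\em fibers}, and let $g_1,\dots,g_d$ be integers. A {\em filling} of
these fibers with weights $g_1,\dots,g_d$ is a triangle-free graph $H$ on $V_1\cup\dots\cup V_d$ in which each $V_i$ is a
coclique whose vertices all have degree $g_i$. We denote the quotient of $H$ with respect to the fibers by $\overline{H}$.

Now let $T$ be a graph with girth at least $7$ and with a $(k,\la)$-weighting. Take disjoint fibers $F_u$ of size $\la$, one for each vertex $u$ of $T$.
Suppose that for every $u$ we have a filling $H_u$ of the fibers $F_v$ $(v\sim u)$ with weights $g(u,v)$. We define a graph $\G$
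on the union of all fibers, with two kinds of edges. The edges of the {\em first kind} join all of $F_u$ to all of $F_v$
whenever $u\sim v$; these form the coclique extension of $T$. The edges of the {\em second kind} are those of the graphs $H_u$.

\begin{proposition}\label{prop:construction}
The graph $\G$ is edge-regular with parameters $(k,\la)$. For $x\in F_u$, the local graph $\Delta(x)$ is obtained from $H_u$ by adding, for every $v\sim u$,
a set $P_v$ of $g(v,u)$ new vertices, and joining all of $P_v$ to all of $F_v$.
\end{proposition}
\begin{proof}
An edge of $H_u$ joins the fibers of two vertices at distance $2$ in $T$, and $u$ is the only common neighbor of these vertices. So the graphs $H_u$ have no edges in
common with each other or with the coclique extension. By \eqref{eq:edge} and \eqref{eq:vertex}, a vertex of $F_u$ therefore has degree
$$
\la d(u)+\sum_{v\sim u}g(v,u)=2\la d(u)-\sum_{v\sim u}g(u,v)=k.
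$$

Consider a triangle of $\G$. Its vertices are in the fibers of three distinct vertices of $T$ with mutual distances at most $2$. The three geodesics between
these have at most six edges in total, so their union is a tree. In a tree the three distances have an even sum, so they are $1,1,2$ or $2,2,2$. In the latter case the three
vertices have a common neighbor $u$, and the triangle is contained in $H_u$, which is impossible. We conclude that the triangles of $\G$ are precisely the sets
that consist of an edge of some $H_u$ and a vertex of $F_u$.

It follows that an edge of $H_u$ lies in $|F_u|=\la$ triangles. If $xy$ is an edge of the first kind, with $x\in F_u$ and $y\in F_v$, then the common neighbors of $x$ and $y$ are the
neighbors of $y$ in $H_u$ and the neighbors of $x$ in $H_v$. There are $g(u,v)+g(v,u)=\la$ of these. The description of $\Delta(x)$ also follows from the list of triangles, where
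$P_v$ is the set of neighbors of $x$ in $H_v$.
\end{proof}

For example, if $\la$ is even and $T$ is regular with valency $d$, then the constant weight $\la/2$ gives $k=3\la d/2$. For $\la=d=2$, the graph $T$ is a union of cycles and $\G$ is locally a hexagon. In
general, summing \eqref{eq:vertex} over all vertices shows that $T$ must have average degree $2k/(3\la)$. This is why we cannot restrict ourselves to regular graphs $T$.

The expansion of $\G$ comes from $T$, and that of its local graphs comes from the quotients of the fillings.

\begin{proposition}\label{prop:expansion}
Let $\G$ be as above.
\begin{enumerate}[(i)]
\item If $\alpha(T)\geq a$ and all degrees in $T$ are at least $a$, then $\alpha(\G)\geq \la a$.
\item If all weights are at least $\la/10$, and $\alpha(\overline{H}_u)\geq c\la^2$ for all $u$, where $0<c\leq1$, then $\alpha(\Delta(x))\geq c\la/76$ for all $x$.
\end{enumerate}
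\end{proposition}
\begin{proof}
For (i) it suffices to consider the coclique extension of $T$. On the functions that are constant on fibers, its Laplacian acts as $\la$ times the Laplacian of $T$. The functions that are
supported on a fiber $F_u$ and have sum zero are eigenvectors with eigenvalue $\la d(u)$. Together these functions span the whole space, which proves (i).

For (ii), let $x\in F_u$ and partition $\Delta(x)$ into the classes $F_v\cup P_v$ $(v\sim u)$. The quotient is $\overline{H}_u$, and the class of $v$ induces $K_{\la,g(v,u)}$. We can thus apply
Lemma~\ref{lem:decomposition} with $t=2\la$, $r=\la$, $\alpha_1=\la/10$, and $\alpha_2=c\la^2$, to obtain that $1/\alpha(\Delta(x))\leq 10/\la+66/(c\la)$.
\end{proof}

\section{Weightings with prescribed parameters}\label{sec:weightings}
In this section we fix $\la\geq 3$ and $k\geq 9\la$, and we let
$$
\delta=\frac{2k}{3\la}\quad\text{and}\quad m=2\lfloor \delta/6\rfloor.
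$$
Thus $m$ is even, $m\geq2$, and $3m\leq\delta<3m+6\leq 6m$. In particular, $m>k/(9\la)$.

By \eqref{eq:edge}, the numbers $g(u,e)-\la/2$ form a flow, and \eqref{eq:vertex} says that the net flow out of $u$ is $\frac{3\la}2(d(u)-\delta)$. We will distribute the degrees $\lfloor\delta\rfloor$ and
$\lceil\delta\rceil$ evenly along a cycle, so that this cycle can carry the flow.

\begin{lemma}\label{lem:base}
There is a multigraph $B$ on $6\la$ vertices with a $(k,\la)$-weighting such that the following holds.
\begin{enumerate}[(i)]
\item All degrees are $\lfloor\delta\rfloor$ or $\lceil\delta\rceil$. Moreover, $B$ contains $mX_{6\la}$, and $B$ is contained in a regular multigraph on the same vertices.
\item Among the edges on a vertex $u$, there are two disjoint sets of $m$ edges, called bundles. The weights at $u$ within a bundle differ by at most $1$, and their sum differs from $m\la/2$ by at most
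$\min\{\la,(3\la+5)/4\}$.
\item The other edges on $u$ have weight $\lfloor\la/2\rfloor$ or $\lceil\la/2\rceil$ at $u$, and each of these values occurs at least $m/2$ times among them.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d_i=\lfloor i\delta\rfloor-\lfloor (i-1)\delta\rfloor$ and $r_i=d_i-3m$. Then $d_i\in\{\lfloor\delta\rfloor,\lceil\delta\rceil\}$ and $r_i\geq0$. Because $3\la\delta$ is an integer, we have $d_{i+3\la}=d_i$. We obtain $B$ from $mX_{6\la}$ by adding $r_i$ {\em extra} edges between
$i$ and $i+3\la$, for $i=1,\dots,3\la$. Then vertex $i$ has degree $d_i$. Adding one more edge between $i$ and $i+3\la$ whenever $d_i<\lceil\delta\rceil$ gives a regular multigraph, so (i) holds.

We now specify the weight of each edge at one of its ends; the weight at the other end is then given by \eqref{eq:edge}. Of the $m$ copies of an edge of the perfect matching of $X_{6\la}$, half get
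weight $\lfloor\la/2\rfloor$ and half get weight $\lceil\la/2\rceil$ at a fixed end. We list the extra edges in the order of their ends in $\{1,\dots,3\la\}$, and at these ends we give them the weights $\lceil\la/2\rceil$ and
$\lfloor\la/2\rfloor$ alternately. Let $\sigma_i$ be the sum of $g(i,e)-\la/2$ over the extra edges $e$ on $i$, and let $S_i=\sigma_1+\dots+\sigma_i$. For $0\leq i\leq 3\la$ we have $0\leq S_i\leq\frac12$ and
$S_{i+3\la}=S_{3\la}-S_i$. So $|S_i|\leq\frac12$ for all $i$, and $S_0=S_{6\la}=0$. Define
$$
\Psi_i=\left\lfloor\frac{3\la}4\right\rfloor-\frac{3\la}2\bigl(i\delta-\lfloor i\delta\rfloor\bigr)-S_i\qquad(0\leq i\leq 6\la).
$$
Then $\Psi_{6\la}=\Psi_0=\lfloor 3\la/4\rfloor$, and
\begin{equation}\label{eq:psi}
\Psi_i-\Psi_{i-1}=\frac{3\la}2d_i-k-\sigma_i.
\end{equation}
Both $\sigma_i+\la r_i/2$ and $(3\la d_i+\la r_i)/2=\la(9m/2+2r_i)$ are integers, so \eqref{eq:psi} shows that all $\Psi_i$ are integers. Hence
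$\lfloor 3\la/4\rfloor-(3\la+1)/2\leq\Psi_i\leq\lfloor 3\la/4\rfloor$. Since $\lfloor 3\la/4\rfloor\geq\max\{(\la+1)/2,(3\la-3)/4\}$ for $\la\geq 3$, we find that $|\Psi_i|\leq\min\{\la,(3\la+5)/4\}$.

Finally, we give the $m$ copies of the cycle edge between $i$ and $i+1$ integer weights at $i$ that differ by at most $1$ and have sum $m\la/2+\Psi_i$. Their weights at $i+1$ then have sum $m\la/2-\Psi_i$. These sets of
edges are the bundles, and (ii) and (iii) hold. By \eqref{eq:psi}, the sum of all weights at $i$ equals
$\la d_i/2+\Psi_i-\Psi_{i-1}+\sigma_i=2\la d_i-k$, as \eqref{eq:vertex} requires.
\end{proof}

To obtain large graphs without short cycles, we pass to covers.

\begin{proposition}\label{prop:template}
Let $B$ be as in Lemma~\ref{lem:base}. For all sufficiently large $n$, there are $n$-fold covers of $B$ that are simple graphs with girth at least $7$. If $T$ is chosen uniformly among these, then
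$\alpha(T)\geq\beta m$ with probability tending to $1$ as $n\to\infty$.
\end{proposition}
\begin{proof}
A random cover of a multigraph restricts to a random cover of each of its submultigraphs. Because $B$ is contained in a connected regular multigraph, Proposition~\ref{prop:covers}(ii) shows that, for large $n$, a random
cover $T$ of $B$ is simple with girth at least $7$ with probability bounded away from $0$. Let $T_0$ be the spanning submultigraph of $T$ that covers $mX_{6\la}$. It has valency $3m$, and
$2\sqrt{3m-1}<5m/2$ because $m\geq2$. By Proposition~\ref{prop:covers}(i) and Corollary~\ref{cor:beta}, with probability tending to $1$ we have
$$
\alpha(T)\geq\alpha(T_0)\geq\min\{m\,\alpha(X_{6\la}),\,m/2\}\geq\beta m.
$$
This remains true when we condition on an event whose probability is bounded away from $0$.
\end{proof}

\section{The local structure}\label{sec:local}
It remains to find fillings whose quotients expand. A filling has $\frac{\la}2\sum_ig_i$ edges, so $\la\sum_ig_i$ must be even. By \eqref{eq:vertex}, this is where the parity of $k\la$
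enters. We will give two constructions: one for many fibers of any size, and one for as few as six fibers, provided that these are large.

\subsection{Many fibers}\label{subsec:many}
Here we first place the edges that provide the expansion, and then complete the degrees by the classical method of switching edges.

\begin{proposition}\label{prop:many}
Let $\la\geq3$ and $d\geq30$. Let $g_1,\dots,g_d$ be integers in $[\la/4,3\la/4]$ such that $\la\sum_ig_i$ is even and $\sum_ig_i\geq(d-3)\la/2$. Assume that at least $d/8$ of the $g_i$ are equal to
$\lceil\la/2\rceil$, and that at least one is equal to $\lfloor\la/2\rfloor$. Then there is a filling $H$ with these weights such that $\alpha(\overline{H})\geq\beta\la^2/64$.
\end{proposition}
\begin{proof}
Let $s=\lceil\la/8\rceil$. Because $\la\geq3$, we have $s\leq\la/3$ and $2s\leq\lceil\la/2\rceil$. Also $s\leq g_i$ for all $i$.

We first split each fiber $V_i$ into two sets $L_i$ and $R_i$ of size at least $s$, such that
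\begin{equation}\label{eq:balance}
\sum_i(|L_i|-|R_i|)g_i=0.
\end{equation}
If $\la$ is even, then we halve each fiber. If $\la$ is odd, then we may assume that $g_1=(\la+1)/2$ and $g_2=(\la-1)/2$. For $i\geq3$ we take $|L_i|-|R_i|=\pm1$. By choosing the signs one at a time, we can
achieve that $I:=\sum_{i\geq3}(|L_i|-|R_i|)g_i$ satisfies $|I|\leq 3\la/4$. Since $\sum_ig_i$ is even and $g_1+g_2$ is odd, $I$ is odd. So we can take $|L_1|-|R_1|=-I$ and $|L_2|-|R_2|=I$, and then
\eqref{eq:balance} holds. All sets have size at least $\la/8$, and hence at least $s$.

Next, let $n$ be the largest even integer that is at most $\lceil d/8\rceil$. Then $n\geq4$ and $d/12\leq n\leq d/6$. Mark $n$ indices $i$ with $g_i=\lceil\la/2\rceil$. Arrange all $d$ indices in a directed cycle, with at
most $11$ unmarked indices between consecutive marked ones, and identify the marked indices, in their cyclic order, with the vertices of $X_n$. For each edge of the perfect matching of $X_n$, add the two
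arcs between its ends. This gives a digraph $Q$ with $d+n$ distinct arcs. By cutting the cycle into $n$ paths that start at the marked indices, we see from Corollary~\ref{cor:beta} that the underlying multigraph of $Q$
has algebraic connectivity at least $\beta$. Fix an $s$-subset of each $L_i$ and of each $R_i$. For each arc $(i,j)$ of $Q$, join the subset of $L_i$ completely to the subset of $R_j$. The resulting graph $H_0$ has
$(d+n)s^2\leq 7d\la^2/54$ edges, its degrees on $V_i$ are at most $g_i$, and its quotient has algebraic connectivity at least $\beta s^2\geq\beta\la^2/64$.

Let $L=\bigcup_iL_i$ and $R=\bigcup_iR_i$, and write $g(x)=g_i$ for $x\in V_i$. Consider the bipartite graphs with color classes $L$ and $R$ that contain $H_0$, have no edge inside a fiber, and in which each vertex $x$ has degree at most $g(x)$. Let $H$
be such a graph with the largest number of edges. We call $x$ {\em deficient} if its degree in $H$ is less than $g(x)$. It suffices to show that there are no deficient vertices.

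Suppose otherwise. By \eqref{eq:balance}, there are deficient vertices $u\in L$ and $v\in R$. Let $U$ be the set of vertices of $R$ that are adjacent to $u$ or in the same fiber as $u$. Similarly, let $W$ be the set of
vertices of $L$ that are adjacent to $v$ or in the same fiber as $v$. Both sets have size at most $7\la/4$. Every deficient vertex of $L$ is in $W$, for otherwise we could join it to $v$. Moreover, every edge $xy$ of $H$ with
$x\in L\setminus W$ and $y\in R\setminus U$ belongs to $H_0$. Indeed, such an edge has $x\neq u$ and $y\neq v$, and if it were not in $H_0$, then we could replace it by the two new edges $uy$ and $xv$. By counting the edges on $L\setminus W$, we obtain that
$$
\frac{(d-3)\la^2}4\leq\sum_{x\in L}g(x)\leq\sum_{x\in W}g(x)+\sum_{y\in U}g(y)+|E(H_0)|\leq\frac{21\la^2}8+\frac{7d\la^2}{54}.
$$
This implies that $d<29$, a contradiction.
\end{proof}

\subsection{Large fibers}\label{subsec:large}
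If there are few fibers, then we exploit that the weights come in nearly equal pairs. The following lemma, which is a simple case of the Gale--Ryser theorem, allows us to
specify only numbers of edges.

\begin{lemma}\label{lem:realize}
Let $C_1,\dots,C_c$ be disjoint nonempty sets. Let $e_{ij}=e_{ji}$ be integers with $e_{ii}=0$ and $0\leq e_{ij}\leq|C_i||C_j|$, and assume that $\sum_je_{ij}=g_i|C_i|$ for certain integers $g_i$. Then there is a graph
with exactly $e_{ij}$ edges between $C_i$ and $C_j$ for all $i$ and $j$, in which every vertex of $C_i$ has degree $g_i$.
\end{lemma}
\begin{proof}
Deal out the edge ends at $C_i$ cyclically to the vertices of $C_i$: first the $e_{i1}$ ends that are meant for $C_1$, then the $e_{i2}$ ends that are meant for $C_2$, and so on. Each vertex receives $g_i$ ends in total, and
for each $j$, the numbers of ends for $C_j$ that the vertices receive differ by at most $1$. Now fix $i<j$. Order $C_j$ cyclically, starting with the vertices that have the larger number of ends for $C_i$. Take the vertices of $C_i$
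one at a time, and join each to the required number of next vertices of $C_j$. This number is at most $\lceil e_{ij}/|C_i|\rceil\leq|C_j|$, so no parallel edges arise, and the vertices of $C_j$ also get the required numbers of neighbors in $C_i$.
\end{proof}

\begin{proposition}\label{prop:large}
Let $\la\geq100$, and let $g_1,\dots,g_d$ be integers in $[\la/10,9\la/10]$ such that $\la\sum_ig_i$ is even. Assume that the fibers can be grouped into $p\geq3$ pairs and at most one further fiber $Z$, such
that the two weights in each pair differ by at most $1$, and such that the weights of the first pair and of $Z$ are in $\{\lfloor\la/2\rfloor,\lceil\la/2\rceil\}$. Then there is a filling $H$ with these weights such that
$\alpha(\overline{H})\geq\beta\la^2/200$.
\end{proposition}
\begin{proof}
Denote the fibers of the $j$-th pair by $L_j$ and $R_j$, for $j\in\Z_p=\{1,\dots,p\}$. For a subset $C$ of a fiber $V_i$, let $w(C)=g_i|C|$; this is the number of edge ends that are required at $C$. By {\em halves} of a fiber we mean
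complementary subsets of sizes $\lfloor\la/2\rfloor$ and $\lceil\la/2\rceil$, in either order. Every half $C$ has $w(C)\geq\la(\la-1)/20$. Split $Z$ into halves $Z_L$ and $Z_R$. (If there is no fiber $Z$, then everything that refers to it
should be omitted.) Let
$$
J_1=w(L_1)-w(R_1)+w(Z_L)-w(Z_R)\quad\text{and}\quad J_j=w(L_j)-w(R_j)\quad(j\geq2).
$$
The differences $w(L_j)-w(R_j)$ and $w(Z_L)-w(Z_R)$ are at most $\la$ in absolute value, and we can change the sign of each by interchanging two names. Choosing these signs one at a time, and
reversing all of them if necessary, we may assume that $|J_1+\dots+J_j|\leq\la$ for all $j$, and that $J:=J_1+\dots+J_p\geq0$. Note that $J$ is even, because $\la\sum_ig_i$ is.

For $j=2,3$, split $L_j$ into halves $L_j'$ and $L_j^*$, and for the other $j$ let $L_j^*=L_j$. We will apply Lemma~\ref{lem:realize} to the sets $L_j^*$, $R_j$, $L_2'$, $L_3'$, $Z_L$, and $Z_R$. We first prescribe
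\begin{itemize}
\item $w(Z_L)$ edges between $Z_L$ and $R_1$, and $w(Z_R)$ edges between $Z_R$ and $L_1$;
\item $J/2$ edges between $L_2'$ and $L_3'$;
\item $w(L_j')-J/2$ edges between $L_j'$ and $R_j$, for $j=2,3$.
\end{itemize}
These numbers are nonnegative, and they account for all edge ends at $Z_L$, $Z_R$, $L_2'$, and $L_3'$. Let $a_j$ and $b_j$ be the numbers of edge ends that remain at $L_j^*$ and $R_j$, respectively. Then
$a_j\geq\la(\la-1)/20$ for all $j$; for $j=1$ this follows from $a_1\geq\la(\la-1)/2-(\la+1)^2/4$. Also, $a_j-b_j$ equals $J_j-J/2$ for $j=2,3$, and it equals $J_j$ otherwise. So the partial sums $f_j=\sum_{i\leq j}(a_i-b_i)$
satisfy $f_0=f_p=0$ and $-2\la\leq f_j\leq\la$.

Let $n=2\lfloor p/2\rfloor$, and let $\pi$ be the involution of $\{1,\dots,p\}$ that is given by the perfect matching of $X_n$, with $\pi(p)=p$ if $p$ is odd. Let $q=\lceil\la^2/200\rceil$. For every $j$ we further prescribe
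\begin{itemize}
\item $q+2\la+f_j$ edges between $L_j^*$ and $R_{j+1}$;
\item $q$ edges between $L_j^*$ and $R_{\pi(j)}$;
\item $a_j-2q-2\la-f_j$ edges between $L_j^*$ and $R_j$,
\end{itemize}
where numbers that concern the same two sets are added. Each of these three numbers is at least $q$, because $\la(\la-1)/20\geq3q+3\la$ for $\la\geq100$. They use $a_j$ ends at $L_j^*$, and $a_j-f_j+f_{j-1}=b_j$ ends at $R_j$. So
every set has the required number of edge ends. Clearly $J/2\leq|L_2'||L_3'|$. Any other two sets between which we prescribed edges consist of a whole fiber and some set $C$, and the number of these edges is at
most $w(C)\leq\la|C|$. Thus, Lemma~\ref{lem:realize} gives a graph $H$ with the required degrees, in which the fibers are cocliques.

Apart from the edges between $L_2'$ and $L_3'$, the graph $H$ is bipartite, with color classes $Z_L\cup\bigcup_jL_j$ and $Z_R\cup\bigcup_jR_j$. A triangle would therefore contain a vertex of $L_2'$ and a vertex of $L_3'$. But the
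neighbors of these vertices lie in the disjoint sets $L_3'\cup R_2$ and $L_2'\cup R_3$, respectively. So $H$ is a filling.

Finally, $\overline{H}$ contains $q$ copies of each edge of the multigraph $Y$ with edges $L_jR_j$, $L_jR_{j+1}$, $L_jR_{\pi(j)}$ $(j\in\Z_p)$, and $ZL_1$. Consider the classes $\{L_j,R_j\}$ for $j=1,\dots,n$. Add $Z$ to the first
class and, if $p$ is odd, add $L_p$ and $R_p$ to the last one. These classes are connected in $Y$ and the quotient contains $X_n$. By Corollary~\ref{cor:beta} we have $\alpha(Y)\geq\beta$, so $\alpha(\overline{H})\geq\beta q$.
\end{proof}

\section{The range of parameters}\label{sec:range}
We now have all ingredients for the construction of Section~\ref{sec:construction}. After putting them together, we will see that the hypotheses cannot be weakened, except for the
constants.

\subsection{Existence}
By combining the covers of Proposition~\ref{prop:template} with the fillings of Propositions~\ref{prop:many} and~\ref{prop:large}, we obtain our main result.

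\begin{theorem}\label{thm:main}
There is an absolute constant $\ep>0$ with the following property. Let $k$ and $\la\geq3$ be integers such that $k\la$ is even. Assume that $k\geq45\la$, or that $\la\geq100$ and $k\geq9\la$. Then for every
sufficiently large $n$, there is an edge-regular graph $\G$ with parameters $(k,\la)$ on $6\la^2n$ vertices, such that the second largest eigenvalue of $\G$ is at most $(1-\ep)k$, and the second largest
eigenvalue of every local graph of $\G$ is at most $(1-\ep)\la$.
\end{theorem}
\begin{proof}
Let $\delta$, $m$, and $B$ be as in Section~\ref{sec:weightings}. By Proposition~\ref{prop:template}, there is an $n$-fold cover $T$ of $B$ with girth at least $7$ and $\alpha(T)\geq\beta m$. We lift the weighting of $B$ to $T$. Let $u$ be a
vertex of $T$, with degree $d$, and let $g_1,\dots,g_d$ be the weights at $u$. These satisfy (ii) and (iii) of Lemma~\ref{lem:base}. By \eqref{eq:vertex}, the number $\la\sum_ig_i=2\la^2d-k\la$ is even.

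Assume first that $k\geq45\la$, so that $d\geq30$ and $m\geq10$. The mean weight of a bundle is then in $[2\la/5,3\la/5]$, and its weights are obtained by rounding this mean. Since $\lceil\la/4\rceil\leq2\la/5$ for
$\la\geq3$, all weights at $u$ are in $[\la/4,3\la/4]$. Because $k=3\la\delta/2<3\la(d+1)/2$, we have $\sum_ig_i=2\la d-k>(d-3)\la/2$. Moreover, each of $\lfloor\la/2\rfloor$ and $\lceil\la/2\rceil$ occurs at least
$m/2\geq(d-6)/6\geq d/8$ times. So Proposition~\ref{prop:many} applies.

Assume next that $\la\geq100$ and $k\geq9\la$. Since $m\geq2$, every weight differs from $\la/2$ by at most $(3\la+5)/8+1\leq2\la/5$. Since $m$ is even, each of the two bundles splits into pairs. There are at least two other weights, all
in $\{\lfloor\la/2\rfloor,\lceil\la/2\rceil\}$. We group these into pairs and at most one single weight, and we take one of these pairs as the first pair. So Proposition~\ref{prop:large} applies.

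In both cases all weights are at least $\la/10$, and we obtain a filling $H_u$ with $\alpha(\overline{H}_u)\geq\beta\la^2/200$. By Proposition~\ref{prop:construction}, the resulting graph $\G$ is edge-regular with parameters
$(k,\la)$, and it has $6\la^2n$ vertices. All degrees in $T$ are at least $3m$, so Proposition~\ref{prop:expansion} shows that $\alpha(\G)\geq\la\beta m\geq\beta k/9$ and that $\alpha(\Delta(x))\geq\beta\la/15200$ for all $x$. We can thus take $\ep=\beta/15200$.
\end{proof}

Note that the theorem covers all pairs with $\la\geq3$, $k\la$ even, and $k\geq\max\{9\la,4500\}$. Its proof also gives, for each pair that it covers, a random model as was asked for by Chapman, Linial, and
Peled \cite[Sec.~7]{CLP}. Indeed, fix a filling for each vertex of $B$, and choose $T$ uniformly among the $n$-fold covers of $B$ with girth at least $7$. Then the local bound always holds, and by
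Proposition~\ref{prop:template}, the global bound holds with probability tending to $1$.

If we forget about expansion, then we obtain the following.

\begin{corollary}\label{cor:existence}
Let $\la\geq3$. Assume that $k\geq45\la$, or that $\la\geq100$ and $k\geq9\la$. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $k\la$ is even;
\item there is a finite or infinite edge-regular graph with parameters $(k,\la)$;
\item there are infinitely many finite connected edge-regular graphs with parameters $(k,\la)$ whose local graphs are all connected.
\end{enumerate}
\end{corollary}
\begin{proof}
A local graph has $k\la/2$ edges, so (ii) implies (i). By Theorem~\ref{thm:main}, (i) implies (iii), which clearly implies (ii).
\end{proof}

Conder, Schillewaert, and Verret \cite[Sec.~6]{CSV} asked whether there are further necessary conditions on $(k,\la)$, for which pairs the connected graph is unique, and whether some pair is realized by infinite
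graphs only. Corollary~\ref{cor:existence} shows that none of these phenomena occurs in its range.

\subsection{The remaining parameters}
We have just seen that the parity condition is necessary. The condition $\la\geq3$ in Theorem~\ref{thm:main} is needed as well. If $\la\leq1$ and $k\geq3$, then the local graphs are disconnected. If $\la=2$, then a connected
local graph is a $k$-cycle, whose second largest eigenvalue $2\cos(2\pi/k)$ is not bounded away from $2$; this is the case of the triangulated surfaces in \cite{CLP}. That $k$ must exceed $\la$ by a constant factor is well known
(cf.~\cite[Ch.~1]{BCN} and \cite{BM07}), and we include the short argument.

\begin{proposition}\label{prop:necessary}
Let $\G$ be a connected edge-regular graph with parameters $(k,\la)$ and more than $k^2+1$ vertices. Then $k\geq3\la/2+2$.
\end{proposition}
\begin{proof}
The diameter of $\G$ is at least $3$, so there is a geodesic $x_0x_1x_2x_3$. Each of $x_0$ and $x_2$ is adjacent to $\la$ of the $k-2$ other neighbors of $x_1$. So $x_0$ and $x_2$ have at least $2\la-k+3$ common neighbors,
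including $x_1$. None of these is equal or adjacent to $x_3$, and hence $(2\la-k+3)+(\la+1)\leq k$.
\end{proof}

For $\la\geq3$, let $\kappa(\la)$ be the smallest integer such that for every $k\geq\kappa(\la)$ with $k\la$ even, there is an infinite family of edge-regular expanders with parameters $(k,\la)$ and connected local graphs.
By Theorem~\ref{thm:main} and Proposition~\ref{prop:necessary}, this threshold grows linearly.

\begin{corollary}
We have $3\la/2<\kappa(\la)\leq45\la$ for all $\la\geq3$, and $\kappa(\la)\leq9\la$ for all $\la\geq100$.
\end{corollary}

We do not know the best constants. The method of Section~\ref{sec:construction} cannot give arbitrarily large connected graphs with $k<3\la$, because $T$ would then have average degree bounded below $2$. On the other hand, the
line graphs of triangle-free graphs with valency $\la+2$ have $k=2\la+2$, although their local graphs are disconnected. It would be interesting to know whether $\kappa(\la)/\la$ has a limit, and whether
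conditions other than parity appear when $k/\la$ is between $2$ and $3$.

\begin{thebibliography}{99}

\bibitem{BM07} I.~N. Belousov and A.~A. Makhnev, On edge-regular graphs with $k\geq 3b_1-3$, {\em St. Petersburg Math. J.} 18 (2007), 517--538.

\bibitem{BDM24} I.~Ben Yaacov, Y.~Dikstein, and G.~Maor, Sparse high dimensional expanders via local lifts, in {\em Proc. APPROX/RANDOM 2024}.

\bibitem{B20} C.~Bordenave, A new proof of Friedman's second eigenvalue theorem and its extension to random lifts, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020), 1393--1439.

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier, {\em Distance-Regular Graphs}, Springer-Verlag, 1989.

\bibitem{CLP} M.~Chapman, N.~Linial, and Y.~Peled, Expander graphs -- both local and global, {\em Combinatorica} 40 (2020), 473--509.

\bibitem{CLST} M.~Conder, A.~Lubotzky, J.~Schillewaert, and F.~Thilmany, Constructing highly regular expanders from hyperbolic Coxeter groups, {\em Trans. Amer. Math. Soc.} 375 (2022), 325--350.

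\bibitem{CSV} M.~Conder, J.~Schillewaert, and G.~Verret, Parameters for certain locally-regular graphs, arXiv:2112.00276.

\bibitem{DK17} I.~Dinur and T.~Kaufman, High dimensional expanders imply agreement expanders, in {\em Proc. FOCS 2017}, 974--985.

\bibitem{FI} E.~Friedgut and Y.~Iluz, Hyper-regular graphs and high dimensional expanders, arXiv:2010.03829.

\bibitem{F08} J.~Friedman, A proof of Alon's second eigenvalue conjecture and related problems, {\em Mem. Amer. Math. Soc.} 195 (2008), no.~910.

\bibitem{FK14} J.~Friedman and D.-E. Kohler, The relativized second eigenvalue conjecture of Alon, arXiv:1403.3462.

\bibitem{G21} L.~Golowich, Improved product-based high-dimensional expanders, in {\em Proc. APPROX/RANDOM 2021}.

\bibitem{GJR10} C.~Greenhill, S.~Janson, and A.~Ruci\'nski, On the number of perfect matchings in random lifts, {\em Combin. Probab. Comput.} 19 (2010), 791--817.

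\bibitem{JSTV} M.~Jerrum, J.-B. Son, P.~Tetali, and E.~Vigoda, Elementary bounds on Poincar\'e and log-Sobolev constants for decomposable Markov chains, {\em Ann. Appl. Probab.} 14 (2004), 1741--1765.

\bibitem{KO18} T.~Kaufman and I.~Oppenheim, Construction of new local spectral high dimensional expanders, in {\em Proc. STOC 2018}, 773--786.

\bibitem{LMY20} S.~Liu, S.~Mohanty, and E.~Yang, High-dimensional expanders from expanders, in {\em Proc. ITCS 2020}.

\bibitem{LSV05} A.~Lubotzky, B.~Samuels, and U.~Vishne, Ramanujan complexes of type $\tilde{A}_d$, {\em Israel J. Math.} 149 (2005), 267--299.

\bibitem{RW92} R.~W. Robinson and N.~C. Wormald, Almost all cubic graphs are Hamiltonian, {\em Random Structures Algorithms} 3 (1992), 117--125.

\bibitem{Z00} B.~Zelinka, Locally regular graphs, {\em Math. Bohem.} 125 (2000), 481--484.

\end{thebibliography}

\end{document}
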